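\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Mean Field Analysis of ReLU Networks:\\ Failure of the Law of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wide neural networks trained by stochastic gradient descent are commonly described by a deterministic mean field limit. The existing theory needs either a smooth activation function or a regular data distribution, and so it leaves out the standard case of a ReLU network trained on a finite data set. We prove that in this case the law of large numbers is false. For every training set, the empirical measures of the hidden units are tight and their limit points solve a mean field differential inclusion. However, under Gaussian initialization, for an open set of inputs and an open set of labels, every limit point is random, and so is the function computed by the network. The inputs can be typical high-dimensional Gaussian vectors. It follows that propagation of chaos fails and that the mean field equation has more than one solution. The cause is that training synchronizes a positive fraction of the hidden units, whose subsequent path can then be decided by a bounded number of samples.
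\end{abstract}

\section{Introduction}

Mean field limits are among the main tools for understanding how neural networks learn. When a network with one hidden layer is made wider, and the number of stochastic gradient descent (SGD) steps grows in proportion, the randomness of the initialization and of the sampling is expected to average out. What remains is a deterministic equation for the distribution of the hidden units, on which much of the theory of feature learning is built. This paper shows that the averaging can fail for a ReLU network trained on a finite data set.

The law of large numbers was proved by Sirignano and Spiliopoulos \cite{SS}, and related limits were obtained in \cite{MMN}, \cite{CB18}, and \cite{RV}. Later work has added central limit theorems (\cite{SSclt}, \cite{DGMN}, and \cite{DL}), well-posedness for broader models \cite{PPP}, and estimates that are uniform in time \cite{GB}. This theory relies on a velocity field that is regular in the weights. For ReLU, regularity can be recovered when the data distribution smooths out the kink; see \cite{Woj} and \cite{CB20}. On a finite training set the field is discontinuous. The survey \cite{BC} points out that ReLU lies outside the general theory, and recent work on finite data still replaces it by a smooth approximation in order to use the mean field limit \cite{LJM}. To our knowledge, it has remained open whether the law of large numbers holds in this case.

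At fixed width, the effects of the discontinuity are better understood. SGD with small steps approximates solutions of a differential inclusion (\cite{BHS} and \cite{BHSch}), these solutions need not be unique (see the discussion in \cite{BPF}), and hidden units can stick to the hyperplanes orthogonal to the inputs \cite{MBG}. None of this rules out a law of large numbers. The ambiguous trajectories might concern a negligible fraction of the units, or the units might resolve the ambiguity independently of one another. We prove that neither needs to be the case.

We follow the approach of \cite{SS}: represent the network by an empirical measure, prove relative compactness, remove the sampling noise by a martingale estimate, and identify the limit points. These steps survive for ReLU. The last step, uniqueness, does not, and we show that SGD selects among the solutions at random. Random selection by vanishing noise is classical for non-Lipschitz ordinary differential equations \cite{BB}, and is called spontaneous stochasticity in turbulence \cite{BGK}. In our setting the initial law may be smooth, so the algorithm must first create the singular state. To do this we use the kernel approximation of training (\cite{JGH} and \cite{COB}) and a monotonicity argument of the kind used for reflection in an orthant \cite{HR}.

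Consider the network
\begin{equation*}
g^N_\theta(x)=\frac1N\sum_{i=1}^N c^i\sigma(w^i\cdot x),\qquad \sigma(z)=\max(z,0),\qquad \sigma'(z)=\mathbf 1_{z>0},
\end{equation*}
with units $\theta^i=(c^i,w^i)\in\R^{1+d}$, and a training set $(x_a,y_a)_{a=1}^n$. Let $I_0,I_1,\dots$ be i.i.d.\ and uniform on $\{1,\dots,n\}$. Fix $\alpha>0$, put $\eta=\alpha/N$, and denote the residuals by $r_{k,a}=g^N_{\theta_k}(x_a)-y_a$. SGD for the square loss reads, with $a=I_k$,
\begin{equation}\label{SGD}
c^i_{k+1}=c^i_k-\eta\, r_{k,a}\,\sigma(w^i_k\cdot x_a),\qquad
w^i_{k+1}=w^i_k-\eta\, r_{k,a}\,c^i_k\,\sigma'(w^i_k\cdot x_a)\,x_a .
\end{equation}
This is the algorithm of \cite{SS}. We let one step take time $\Delta=\eta/n$, which agrees with the time scale there up to the factor $\alpha/n$. Let $\theta^{N,i}(t)$ interpolate linearly the values $\theta^{N,i}(k\Delta)=\theta^i_k$. For $T>0$, the empirical measure of the paths is
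\[
Q^N=\frac1N\sum_{i=1}^N\delta_{\theta^{N,i}(\cdot)} .
\]
It is a random element of the Polish space $E$ of probability measures on $C([0,T];\R^{1+d})$ with finite second moment, equipped with the quadratic Wasserstein distance. We write $\mu^N_t$ for its time marginals and $g^N_t(x)=\la c\sigma(w\cdot x),\mu^N_t\ra$.

For $Q\in E$ with marginals $\bar\mu_t$, put $\bar g_t(x)=\la c\sigma(w\cdot x),\bar\mu_t\ra$ and $r_a(t)=\bar g_t(x_a)-y_a$. We say that $Q$ solves the \emph{mean field equation} if $Q$-almost every path is Lipschitz and satisfies, for almost every $t$,
\begin{equation}\label{MF}
\dot c=-\sum_{a=1}^n r_a\,\sigma(w\cdot x_a),\qquad \dot w=-c\sum_{a=1}^n r_a\lambda_a x_a .
\end{equation}
Here $\lambda_a(t)\in[0,1]$ is measurable and may depend on the path. It equals $1$ when $w\cdot x_a>0$ and $0$ when $w\cdot x_a<0$. We call the hyperplane $\{w\cdot x_a=0\}$ the \emph{wall} of $x_a$.

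\begin{assumption}\label{A1}
The initial units are i.i.d.\ copies of $\theta_0=(c_0,w_0)\sim\bar\mu_0$, independent of $(I_k)$, and $\E|\theta_0|^4<\infty$.
\end{assumption}

\begin{theorem}\label{T1}
Under Assumption \ref{A1}, for every training set, the sequence $(Q^N)$ is tight in $E$. Every limit in distribution of a subsequence is almost surely a solution of \eqref{MF} with initial law $\bar\mu_0$.
\end{theorem}

Our main result says that these limits can be random. To state it, let $G=(x_a\cdot x_b)$ be the Gram matrix and let $K=(\mathsf k(x_a,x_b))$, where
\[
\mathsf k(x,x')=\E\big[\sigma(w_0\cdot x)\sigma(w_0\cdot x')+c_0^2\,\sigma'(w_0\cdot x)\sigma'(w_0\cdot x')\,x\cdot x'\big].
\]
The standard basis of $\R^n$ is $e_1,\dots,e_n$.

\begin{assumption}\label{A2}
We have $d\ge3$ and the following.
\begin{itemize}
\item[(i)] Almost surely $c_0\ne0$ and $w_0\neq0$, and $\E[c_0^4|w_0|^{-2}]<\infty$. The law $\bar\mu_0$ is invariant under $c\mapsto-c$ and under orthogonal transformations of $w$.
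\item[(ii)] The inputs are nonzero and no two are parallel. The vectors $x_1,x_2,x_3$ have pairwise negative inner products. There is a unit vector $w^*$ with $w^*\cdot x_1=w^*\cdot x_2=0$, $w^*\cdot x_3>0$, and $w^*\cdot x_b<0$ for $b\ge4$.
\item[(iii)] The vectors $e_1,e_2,e_3,Ke_1,Ke_2,Ke_3,K^2e_3,Ge_1,Ge_2$ are linearly independent.
\end{itemize}
\end{assumption}

Condition (i) holds for centered isotropic Gaussian $w_0$ and independent centered Gaussian $c_0$, with any positive variances. It also holds for $w_0$ uniform on a sphere and an independent random sign $c_0$. The conditions on the inputs are mild.

\begin{proposition}\label{P:generic}
Let $d\ge3$ and $n\ge9$, and assume \ref{A1} and \ref{A2}(i).
\begin{itemize}
\item[(a)] The inputs satisfying (ii) and (iii) form a nonempty open subset of $(\R^d)^n$.
\item[(b)] If $d\ge n$, almost every family of inputs that contains three vectors with pairwise negative inner products satisfies (ii) and (iii) after reordering. For i.i.d.\ standard Gaussian inputs this happens with probability at least $1-(23/24)^{\lfloor n/3\rfloor}$.
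\item[(c)] If $d\ge4$, some inputs satisfying (ii) and (iii) have last coordinate $1$. Networks with biases are therefore included.
\end{itemize}
\end{proposition}

\begin{theorem}\label{T2}
Assume \ref{A1} and \ref{A2}, and let $T>0$. There is a nonempty open set of labels $y\in\R^n$ for which the following holds for every $\alpha>0$. If $Q$ is the limit in distribution of any subsequence of $(Q^N)$, then the network $(\bar g_t(x))_{t\le T,\,x\in\R^d}$ is not almost surely equal to a deterministic function. Moreover, if $g^N$ and $\tilde g^N$ come from two independent training runs, then
\begin{equation}\label{tworuns}
\liminf_{N\to\infty}\ \E\Big[1\wedge\sup_{t\le T,\ |x|=1}|g^N_t(x)-\tilde g^N_t(x)|\Big]>0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{C}
For these training sets, \eqref{MF} has at least two solutions with initial law $\bar\mu_0$ and different networks $\bar g$. Propagation of chaos fails: along every subsequence for which $Q^N$ converges in distribution, there are $t\le T$ and a bounded continuous $f$ with
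\[
\lim \operatorname{Cov}\big(f(\theta^{N,1}(t)),f(\theta^{N,2}(t))\big)>0 .
\]
\end{corollary}

\begin{remark}
The labels we construct have small norm, and the lower bound in \eqref{tworuns} is not explicit. We do not prove that the whole sequence $Q^N$ converges in distribution, and we do not compute the law of the limit points.
\end{remark}

\subsection{Insights from the Failure of the Law of Large Numbers}

The proof exhibits a concrete mechanism. We describe it informally here.
\begin{itemize}
\item The input $x_3$ first pushes a positive fraction of the units into the corner where the walls of $x_1$ and $x_2$ meet. They are held there within distance $O(1/N)$.
\item The residual of $x_3$ then changes sign twice. The units leave the corner and come back. They return within a bounded number of steps of each other, because motion driven by a single input is reversible. No symmetry of the data is involved.
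\item In the meantime the residuals of $x_1$ and $x_2$ have changed sign. A unit that moves far enough past one wall is now driven away from the other. All units see the same samples, so a bounded run of samples can send the whole group to either side.
\item The noise of SGD thus vanishes in the limiting equation but still selects its solution. In particular, the fluctuations of the network need not be of order $N^{-1/2}$, as they are for smooth activations \cite{SSclt}.
\end{itemize}

\subsection{Overview of the Proof}

Section \ref{S:compact} proves relative compactness, and Section \ref{S:ident} identifies the limit points. Section \ref{S:labels} chooses labels for which the residuals have the required sign changes. Section \ref{S:sync} works at the scale $1/N$ and proves that a group of units is synchronized and can be steered. Section \ref{S:nonuniq} shows that the steering is visible in the limiting network, whatever the other units do. The main results are deduced in Section \ref{S:main}, and Section \ref{S:concl} concludes. Two auxiliary proofs are in the appendices.

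\section{Relative Compactness}\label{S:compact}

Homogeneity gives a pathwise bound on the iterates. Let $\Omega_N$ be the event that $\la|\theta|^4,\mu^N_0\ra\le\E|\theta_0|^4+1$. Then $\Prob(\Omega_N)\to1$.

\begin{lemma}\label{L:apriori}
There is a constant $C$, depending only on $n$, $\bar\mu_0$ and upper bounds for $T$ and the data, such that on $\Omega_N$, for large $N$, all $i$ and all $k\le T/\Delta+1$,
\[
|r_k|\le C,\qquad |\theta^i_k|\le C|\theta^i_0|,\qquad |\theta^i_{k+1}-\theta^i_k|\le C\eta|r_k||\theta^i_0|,\qquad |r_{k+1}-r_k|\le C\eta|r_k| .
\]
\end{lemma}

\begin{proof}
Put $m_k=\frac1N\sum_i|\theta^i_k|^2$, so that $|r_k|\le C(1+m_k)$. With $a=I_k$, the vector $V=(\sigma(w\cdot x_a),c\sigma'(w\cdot x_a)x_a)$ satisfies $\theta\cdot V=2c\sigma(w\cdot x_a)$ and $|V|\le|x_a||\theta|$. Therefore
\[
m_{k+1}\le m_k-4\eta\, r_{k,a}(r_{k,a}+y_a)+C\eta^2(1+m_k)^3\le m_k+\eta y_a^2+C\eta^2(1+m_k)^3 .
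\]
For large $N$, induction gives $m_k\le m_0+k\eta(1+\max_a y_a^2)\le C$. Hence $|r_k|\le C$ and $|\theta^i_{k+1}-\theta^i_k|\le C\eta|r_k||\theta^i_k|$. The discrete Gronwall lemma gives the second and third bounds. The last one follows because $c\sigma(w\cdot x_a)$ has Lipschitz constant at most $C\varrho$ on the ball of radius $\varrho$.
\end{proof}

\begin{lemma}\label{L:tight}
The sequence $(Q^N)$ is tight in $E$.
\end{lemma}

\begin{proof}
On $\Omega_N$, for large $N$, the measure $Q^N$ is carried by paths with Lipschitz constant at most $C|\theta(0)|$, and its initial marginal has fourth moment at most $C$. The set of such measures is compact in $E$, by the Arzel\`a--Ascoli theorem and uniform integrability.
\end{proof}

\section{Identification of the Limit}\label{S:ident}

The sampling enters \eqref{SGD} through the counting processes
\[
\Gamma^N_a(t)=\eta\,\#\{k<t/\Delta:\ I_k=a\}.
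\]
The sequence $\Gamma^N_a(k\Delta)-k\Delta$ is a martingale with variance at most $k\eta^2$, which is $O(1/N)$ for $k\le T/\Delta+1$. By Doob's inequality, $\Gamma^N_a(t)\to t$ uniformly on $[0,T]$ in probability.

It is convenient to work with almost sure limits. We use the extended Skorokhod coupling \cite[Chapter 6]{Kal}. It states that if measurable functions $f_N(X_N)$ of Borel random elements converge in distribution in a Polish space, then the $X_N$ can be realized on one probability space so that $f_N(X_N)$ converges almost surely. We take for $X_N$ the initial units and the samples of the $N$th run. By Lemma \ref{L:tight}, every subsequence has a further subsequence along which we may assume that, almost surely,
\begin{equation}\label{coupling}
Q^N\to Q\ \text{in }E,\qquad \Gamma^N_a(t)\to t\ \text{uniformly},\qquad \Omega_N\ \text{holds for all large }N .
\end{equation}
We may also require that the indicators of finitely many further sequences of events converge. The map $Q\mapsto\bar g$ is continuous from $E$ to $C([0,T]\times\mathbb S^{d-1})$. Thus $r_{\lfloor t/\Delta\rfloor}\to r(t)$ uniformly.

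\begin{lemma}\label{L:ident}
Under \eqref{coupling}, every path in the support of $Q$ is a uniform limit of paths $\theta^{N,i_N}(\cdot)$ and satisfies \eqref{MF}.
\end{lemma}

\begin{proof}
Every open neighborhood of the path has positive $Q^N$-measure for large $N$, which gives the first claim. Define
\[
L^N_a(t)=\eta\sum_{k<t/\Delta}\mathbf 1_{I_k=a}\,\sigma'(w^{i_N}_k\cdot x_a).
\]
Its increments lie between $0$ and those of $\Gamma^N_a$. Along a further subsequence it therefore converges uniformly to $\int_0^t\lambda_a$, for some measurable $\lambda_a$ with values in $[0,1]$. On a compact time interval where the limit path has $w\cdot x_a>0$, the increments of $L^N_a$ and $\Gamma^N_a$ agree for large $N$. On one where $w\cdot x_a<0$, the increments of $L_a^N$ vanish. So $\lambda_a$ can be chosen as required in \eqref{MF}.

Summing \eqref{SGD} expresses $c$ and $w$ as Stieltjes integrals against $d\Gamma^N_a$ and $dL^N_a$. The integrands converge uniformly to the continuous functions $-r_a\sigma(w\cdot x_a)$ and $-c\,r_ax_a$. Passing to the limit gives \eqref{MF}.
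\end{proof}

\section{Choice of the Labels}\label{S:labels}

In this section and the next two, Assumptions \ref{A1} and \ref{A2} hold and the inputs are fixed. There are two small parameters, $\eps$ and $\delta$. Every statement is meant for $\eps$ small enough, then $\delta\le\eps^3$ small enough, and then $N$ large enough. We take $2\eps\le T$ and consider only the times $t=\eps s$ with $0\le s\le2$. We write $s_k=k\Del/\eps$.

Constants denoted by $C$ or hidden in $O(\cdot)$ do not depend on $\eps$, $\delta$, $N$ or the unit. Constants denoted by $A$ or hidden in $O_*(\cdot)$ may depend on $\eps$ and $\delta$, but not on $N$ or the unit. Both kinds may change from line to line. Only the threshold for $N$ depends on $\alpha$.

Put $u_a=x_a/|x_a|$. Choose $\rho(0)\in\R^n$ so that $\rho(t)=e^{-tK}\rho(0)$ satisfies
\begin{gather*}
|x_a|\rho_a(0)=\eps,\qquad |x_a|\dot\rho_a(0)=-1,\qquad \sum_{b=1}^n\rho_b(0)\,x_b\cdot u_a=1\qquad(a=1,2),\\
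\rho_3(0)=0.99\,\eps^2,\qquad \dot\rho_3(0)=-2\eps,\qquad \ddot\rho_3(0)=2 .
\end{gather*}
By Assumption \ref{A2}(iii), these nine linear equations have a solution with $|\rho(0)|\le C$. The open set of labels in Theorem \ref{T2} is the ball
\begin{equation}\label{labels}
|y+\delta\rho(0)|<\delta^2 .
\end{equation}
Let $W=\lceil(\log N)^2\rceil$. A \emph{window} is a set of $W$ consecutive steps.

\begin{lemma}\label{L:residual}
For $y$ as in \eqref{labels}, there are events $\mathcal A_N\subset\Omega_N$ with $\Prob(\mathcal A_N)\to1$ on which the following holds. Every window contains each index between $(1-\delta)W/n$ and $(1+\delta)W/n$ times. We have $|r_k|\le C\delta$ and, for $a=1,2$,
\begin{align}
|x_a|\,r_{k,a}&=\delta\eps\,\big(1-s_k+O(\eps)\big),\label{r12}\\
r_{k,3}&=\delta\eps^2\big((1-s_k)^2-0.01+O(\eps)\big),\label{r3}\\
\textstyle\sum_{b\ge4}r_{k,b}\,x_b\cdot u_a&=\delta\big(1+O(\eps)\big),\label{r4}\\
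r_{k+W,3}&\le r_{k,3}-W\Delta\,\delta\eps/20\qquad\text{if }s_k\le0.95 .\label{mono}
\end{align}
\end{lemma}

\begin{proof}
The claim about windows holds with probability tending to one, by Hoeffding's inequality and a union bound. Since $\E[c_0\sigma(w_0\cdot x_a)]=0$, we may also assume that $r_0=\delta\rho(0)+O(\delta^2)$. Lemma \ref{L:apriori} then gives
\begin{equation}\label{move}
|r_k|\le C\delta,\qquad |\theta^i_k-\theta^i_0|\le C\delta|\theta^i_0| .
\end{equation}

A unit with $\min_b|w^i_0\cdot x_b|>C\delta|\theta^i_0|$ never meets a wall. For such a unit, a step with $I_k=b$ changes $c\sigma(w\cdot x_a)$ by
\[
-\eta\, r_{k,b}\Big[\sigma(w_0^i\cdot x_a)\sigma(w_0^i\cdot x_b)+(c_0^i)^2\sigma'(w_0^i\cdot x_a)\sigma'(w_0^i\cdot x_b)\,x_a\cdot x_b+O(\delta|\theta_0^i|^2)\Big].
\]
For every other unit the same formula holds with the error $O(|\theta^i_0|^2)$. Put
\[
\mathsf e(\delta)=\delta+\E\big[|\theta_0|^2;\ \min_b|w_0\cdot x_b|\le C\delta|\theta_0|\big].
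\]
This tends to zero with $\delta$, because $\bar\mu_0$ does not charge the walls. Now average over the units and apply the law of large numbers to their initial values. With probability tending to one, for all $k$ and $a$,
\[
r_{k+1,a}-r_{k,a}=-\eta\big(K_{aI_k}+O(\mathsf e(\delta))\big)r_{k,I_k}.
\]
Summing over a window gives
\begin{equation}\label{euler}
r_{k+W}-r_k=-W\Delta\big(Kr_k+O(\delta\,\mathsf e(\delta))\big).
\end{equation}
This is a perturbed Euler scheme for $\dot\rho=-K\rho$, with step $W\Delta\to0$. Hence $r_k=\delta\rho(k\Delta)+O(\delta\,\mathsf e(\delta))$.

Take $\delta$ so small that $\mathsf e(\delta)\le\eps^3$. Taylor's formula for $\rho$ at $t=0$ gives \eqref{r12}--\eqref{r4}. It also gives $\dot\rho_3(\eps s)=-2\eps(1-s)+O(\eps^2)$, which together with \eqref{euler} yields \eqref{mono}.
\end{proof}

\section{Synchronization}\label{S:sync}

We first introduce coordinates near the corner. Write
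\[
w=p_1u_1+p_2u_2+w^\perp,\qquad w^\perp\perp u_1,u_2,
\]
and $p=p(w)=(p_1,p_2)$. The \emph{corner} is the subspace $\{p=0\}$. Put $\beta=-u_1\cdot u_2\in(0,1)$, and put $a'=3-a$ for $a=1,2$. Then
\[
z_a:=w\cdot u_a=p_a-\beta p_{a'} .
\]
The vector $\kappa=-p(x_3)$ satisfies
\begin{equation}\label{kappa}
\kappa_a-\beta\kappa_{a'}=-x_3\cdot u_a>0\qquad(a=1,2).
\end{equation}
It follows that $\kappa_1,\kappa_2>0$ and $\kappa_2/\kappa_1>\beta$.

Let $\mathsf s$ be the uniform probability measure on the unit sphere of the corner. Fix two small open spherical caps $S,S'\subset\mathbb S^{d-1}$ centered at $w^*$, with $\overline S\subset S'$ and $\mathsf s(S')\le1.05\,\mathsf s(S)$. We take them so small that $\omega\cdot x_3>0$ and $\omega\cdot x_b<0$ for all $b\ge4$ and $\omega\in\overline{S'}$. Fix $R>1$ such that
\[
\E\big[c_0^4|w_0|^{-2};\ c_0>0\big]\le1.05\,\E\big[c_0^4|w_0|^{-2};\ c_0,|w_0|\in(1/R,R)\big].
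\]
These choices do not depend on $\eps$ or $\delta$. With $\ell=\delta\eps^2$, define the open sets
\begin{align*}
\mathcal B&=\big\{(c,w):\ c,|w|\in(1/R,R),\ \ w/|w|\in S,\ \ p(w)\in\ell c\,(0,0.45)^2\big\},\\
\mathcal B'&=\big\{(c,w):\ c>0,\ \ w/|w|\in S',\ \ p(w)\in\ell c\,(-0.03,0.52)^2\big\}.
\end{align*}
We will show that every unit started in $\mathcal B$ can be steered, and that units started outside $\mathcal B'$ cannot compensate for this. The two sets have comparable weight. Appendix \ref{App:mass} proves that
\begin{equation}\label{mass}
m:=\E[c_0^2;\ \theta_0\in\mathcal B]\ge\ell^2/C,\qquad \E[c_0^2;\ \theta_0\in\mathcal B']\le1.7\,m .
\end{equation}

For the rest of this section we work on $\mathcal A_N$ with a unit started in $\mathcal B$, and we write $p_k=p(w_k)$. By \eqref{move}, $c_k=c_0(1+O(\delta))$ and the direction of $w_k$ stays in $S'$. Hence only two kinds of step move the unit:
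\begin{itemize}
\item a \emph{push}, when $I_k=3$, which adds $\eta c_kr_{k,3}\,\kappa$ to $p$;
\item a \emph{kick}, when $I_k=a\in\{1,2\}$ and $z_a>0$, which adds $-\eta c_k|x_a|r_{k,a}$ to $p_a$ and leaves $p_{a'}$ unchanged.
\end{itemize}
Let $k_1=\lfloor0.95\eps/\Delta\rfloor$ and $k_0=\min\{k:r_{k,3}\le0\}\wedge k_1$. By \eqref{r3}, $s_{k_0}=0.9+O(\eps)$. By \eqref{r12}, every kick before $k_1$ lowers the coordinate by an amount between $\eta/A$ and $A\eta$.

\begin{lemma}\label{L:focus}
We have $|p_{k_0}|\le A\eta$, and the unit receives at most $A$ kicks between $k_0$ and $k_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a coarse upper bound.} Let $b_N=A\eta W$ bound the displacement of each coordinate during a window, and put $\bar p_k=\max_a p_{k,a}$. Consider a window that starts at $k$ and ends before $k_0$, and suppose that $\bar p_k\ge5b_N/(1-\beta)$. If $p_{k,a}\ge\bar p_k-2b_N$, then throughout the window
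\[
z_a\ge\bar p_k-3b_N-\beta(\bar p_k+b_N)>0 .
\]
So every occurrence of the index $a$ is a kick. By Lemma \ref{L:residual}, $p_a$ decreases over the window by at least
\[
d_k=W\Delta\,c_0\delta\eps\,(1-s_k-C\eps)\in(0,b_N].
\]
A coordinate that starts below $\bar p_k-2b_N$ ends below $\bar p_k-b_N$. Whatever the value of $\bar p_k$, we obtain
\[
\bar p_{k+W}\le\max\{\bar p_k-d_k,\ 6b_N/(1-\beta)\}.
\]
The sum of the $d_k$ over successive windows up to $s=0.8$ is $\ell c_0(0.48-O(\eps))$, which exceeds $0.45\,\ell c_0>\bar p_0$. Hence $\bar p_k\le A\eta W$ whenever $s_k\ge0.8$ and $k\le k_0$.

\emph{Step 2: a fine upper bound.} Consider the last $W^3$ steps before $k_0$. There $0<r_{k,3}\le A\eta W^3$, because $r_{k_0,3}\le0$ and the residuals change by $O(\eta)$ per step. The pushes in these steps raise each coordinate by at most $A\eta^2W^6\le\eta$ in total.

Split these steps into $W^2$ windows. Let $A_1>1/(1-\beta)$ be such that $A_1\eta$ exceeds the size of any kick. Suppose that a window starts with $p_a=\bar p\ge A_1\eta$. At the first occurrence of $a$ in the window, $z_a\ge\bar p-\beta(\bar p+\eta)>0$. A kick occurs and lowers $\max(p_1,0)+\max(p_2,0)$ by at least $\eta/A$. This sum is initially at most $A\eta W$, so this cannot happen in all $W^2$ windows. Some window therefore starts with $\bar p<A_1\eta$, and $\bar p_{k_0}\le(A_1+1)\eta$.

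\emph{Step 3: a lower bound.} For $k\le k_1$, remove the negative pushes by setting
\[
\tilde p_k=p_k+\kappa\sum_{j<k,\ I_j=3}\eta c_j\max(-r_{j,3},0).
\]
A coordinate $\tilde p_a$ decreases only at a kick, and then by at most $A_1\eta$. Just before a kick, \eqref{kappa} gives $\tilde p_a-\beta\tilde p_{a'}\ge z_a>0$. The bound
\begin{equation}\label{lower}
\min_a\tilde p_{k,a}\ge-A_1\eta/(1-\beta)
\end{equation}
is thus preserved at each step, and it holds at $k=0$. Since $\tilde p_{k_0}=p_{k_0}$, the first claim follows.

By \eqref{mono}, between $k_0$ and $k_1$ we have $r_{k,3}\le A\eta W$, and $r_{k,3}\le0$ once $k\ge k_0+AW$. The positive pushes in this period therefore total at most $A\eta^2W^2\le\eta$. By \eqref{lower} and the bound on $p_{k_0}$, the kicks in this period total at most $A\eta$. Each has size at least $\eta/A$, which proves the second claim.
\end{proof}

The return to the corner is governed by one sequence, common to all units:
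\[
P_k=\eta\sum_{k_0\le j<k,\ I_j=3}r_{j,3}.
\]
By Lemma \ref{L:residual}, for $k\ge k_0$,
\begin{equation}\label{P}
P_k=\delta\eps^3\Big(\tfrac13(s_k-0.9)^2(s_k-1.2)+O(\eps)\Big).
\end{equation}
For a constant $A_0$ chosen in the next lemma, define
\[
\tau=\min\{k\ge k_1:\ P_k\ge-A_0\eta\}\wedge\lfloor1.3\eps/\Delta\rfloor .
\]
This is a stopping time for the filtration $\mathcal F_k$ generated by the initial units and $I_0,\dots,I_{k-1}$. On $\mathcal A_N$ we have $s_\tau=1.2+O(\eps)$ and $|P_\tau|\le(A_0+C)\eta$.

\begin{lemma}\label{L:return}
If $A_0$ is large enough, every unit started in $\mathcal B$ satisfies $|p_\tau|\le A\eta$.
\end{lemma}

\begin{proof}
Let $k_1\le k\le\tau$, and suppose that the unit receives no kick at the steps $k_1,\dots,k-1$. Put $\zeta=w\cdot u_3>0$. A push at step $j$ multiplies $\zeta\pm c$ by
\[
1\mp\eta|x_3|r_{j,3}=\exp\big(\mp\eta|x_3|r_{j,3}+O(\eta^2)\big).
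\]
Since $k_0$ there have been $O(1/\eta)$ pushes and, by Lemma \ref{L:focus}, at most $A$ kicks. Therefore
\begin{equation}\label{reversible}
\zeta_k-\zeta_{k_0}=\zeta_{k_0}\big(\cosh(|x_3|P_k)-1\big)-c_{k_0}\sinh(|x_3|P_k)+O_*(\eta).
\end{equation}
Pushes move $w$ along $u_3$, and $|p_{k_0}|\le A\eta$. Hence
\begin{equation}\label{line}
p_k=(\zeta_k-\zeta_{k_0})\,p(u_3)+O_*(\eta),\qquad w_k\cdot u_a=(\zeta_k-\zeta_{k_0})\,u_3\cdot u_a+O_*(\eta)\quad(a=1,2).
\end{equation}
The errors in \eqref{reversible} and \eqref{line} do not depend on $A_0$.

If $k<\tau$, then $P_k<-A_0\eta$, so $\zeta_k-\zeta_{k_0}\ge(c_{k_0}|x_3|A_0-A)\eta$. Since $u_3\cdot u_a<0$, for large $A_0$ we get $w_k\cdot u_a<0$ for $a=1,2$. Thus step $k$ is not a kick either. By induction, \eqref{reversible} and \eqref{line} hold at $k=\tau$, where $P_\tau=O_*(\eta)$.
\end{proof}

We now prescribe the samples after $\tau$. For $a=1,2$ and integers $M,M'$, let $H^N_a$ be the following event. First, $I_\tau=\dots=I_{\tau+M-1}=3$. Second, the next $M'$ samples all equal $a$. Third, for every $j\ge1$, at least $j/(2n)$ of the samples $I_{\tau+M},\dots,I_{\tau+M+j-1}$ equal $a$.

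The sequence $(I_{\tau+j})_{j\ge0}$ is i.i.d.\ and independent of $\mathcal F_\tau$. A random walk with positive drift stays nonnegative with positive probability. Consequently,
\begin{equation}\label{H}
H^N_a\ \text{is independent of }\mathcal F_\tau,\ \text{and}\ \Prob(H_a^N)\ \text{is positive and does not depend on }N .
\end{equation}

\begin{lemma}\label{L:steer}
There are $M$ and $M'$, independent of $N$, such that on $\mathcal A_N\cap H^N_a$ every unit started in $\mathcal B$ satisfies
\begin{equation}\label{cone}
0\le p_{a'}\le\beta p_a/4
\end{equation}
at all steps $k\ge\tau+M+M'$ with $s_k\le1.3$.
\end{lemma}

\begin{proof}
By \eqref{r12} and \eqref{r3}, between $\tau$ and $s=1.3$ both kicks and pushes raise coordinates. A kick has size at least $\mathsf h=\eta c_0\delta\eps/20$. A push raises each coordinate by an amount between $\eta/A$ and $C\eps\mathsf h$.

By Lemma \ref{L:return} and \eqref{kappa}, we can choose $M$ so that $p_1,p_2,z_1,z_2$ are all positive after the first $M$ pushes. At that step $|p|\le A_2\eta$ for some constant $A_2$. Each of the next $M'$ steps is a kick, because it only increases $z_a$.

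We continue by induction. While \eqref{cone} holds with $p_a>0$, we have $z_a>0>z_{a'}$. Every occurrence of $a$ is then a kick, and no occurrence of $a'$ is. At step $\tau+M+j$ with $j\ge M'$, this gives
\[
p_a\ge\mathsf h\max\{M',\,j/(2n)\},\qquad 0<p_{a'}\le A_2\eta+C\eps\mathsf h\,j .
\]
Take $\eps$ so small that $2nC\eps\le\beta/8$, and $M'$ so large that $A_2\eta\le\beta M'\mathsf h/8$ for all $c_0>1/R$. Then \eqref{cone} holds at $j=M'$ and propagates.
\end{proof}

\section{Non-Uniqueness}\label{S:nonuniq}

Work along a subsequence satisfying \eqref{coupling}. We include the indicators of $\mathcal A_N$, $H^N_1$ and $H^N_2$ in the coupling. Then $\mathcal A_N$ holds for all large $N$, and the other two indicators converge to those of events $H_1$ and $H_2$ of positive probability.

The limit $r(t)$ satisfies $|r|\le C\delta$ and \eqref{r12}--\eqref{r4}. By \eqref{mono}, $r_3$ is strictly decreasing for $s\le0.95$. Thus $k_0\Delta$ converges to its first zero $t_0$. The function $t\mapsto\int_{t_0}^tr_3$ is negative for $0.95\le s\le1.15$ and strictly increasing for $s\ge1.15$. So $\tau\Delta$ converges to its unique zero $t_1=\eps(1.2+O(\eps))$ in this range. In particular, $t_1$ is determined by $\bar g$. Also $\mu^N_{\tau\Delta}\to\bar\mu_{t_1}$, and \eqref{H} implies that
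\begin{equation}\label{indep}
\text{each of the events }H_1\text{ and }H_2\text{ is independent of }\bar\mu_{t_1}.
\end{equation}
By Lemmas \ref{L:ident}, \ref{L:return} and \ref{L:steer}, every path in the support of $Q$ that starts in $\mathcal B$ is in the corner at time $t_1$. On $H_a$ it satisfies \eqref{cone} for $t_1\le t\le1.3\eps$.

We detect the direction of exit with a test function. Let $\varphi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\beta/4,\beta/4]$, and zero outside $(-\beta/2,\beta/2)$. Let $\chi:\mathbb S^{d-1}\to[0,1]$ be smooth and even, equal to $1$ near $\overline S$, with compact support in $S'\cup(-S')$. Define
\[
\psi(w)=|p_1|\,\varphi(p_2/p_1)\,\chi(w/|w|),\qquad F(t)=\la c\,\psi(w),\bar\mu_t\ra,
\]
with $\psi=0$ when $p_1=0$. The function $\psi$ is even, positively $1$-homogeneous, Lipschitz, and smooth outside the corner. Outside the corner, its support meets none of the $n$ walls.

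\begin{lemma}\label{L:determined}
The function $F$ is determined by $\bar g$.
\end{lemma}

\begin{proof}
An even signed measure $\nu$ on the sphere with $\int|\omega\cdot x|\,d\nu(\omega)=0$ for all $x$ is zero \cite[Section 3.5]{Sch}. By the Hahn--Banach theorem, $\psi$ is therefore a uniform limit on the sphere of linear combinations of the functions $|\omega\cdot x|$. By homogeneity, $F(t)$ is the limit of the corresponding combinations of $\la c|w\cdot x|,\bar\mu_t\ra=\bar g_t(x)+\bar g_t(-x)$.
\end{proof}

Let $\underline\phi$ and $\overline\phi$ be the lower and upper limits of $(F(t_1+h)-F(t_1))/h$ as $h\downarrow0$. Put
\[
v=\kappa_1r_3(t_1)-|x_1|r_1(t_1)\ge\delta\eps/10 .
\]

\begin{lemma}\label{L:kink}
There is a random variable $D$, which is a measurable function of $\bar\mu_{t_1}$, such that
\[
\underline\phi\ge D+0.9\,vm\quad\text{on }H_1,\qquad\qquad \overline\phi\le D+0.8\,vm\quad\text{on }H_2 .
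\]
\end{lemma}

\begin{proof}
For each path, let $q_h$ be the difference quotient of $c\psi(w)$ over $[t_1,t_1+h]$. Since $|q_h|\le C|\theta(0)|^2$, we can use dominated convergence and Fatou's lemma. In this proof, $(c_0,w_0)$ is the starting point of the path. We call the path \emph{regular} if $\delta^{1/2}|w_0|\le|c_0|\le\delta^{-1/2}|w_0|$. By \eqref{move}, a regular path satisfies
\begin{equation}\label{regular}
c(t)=c_0\big(1+O(\delta^{1/2})\big),\qquad |w(t)-w_0|\le C\delta^{1/2}|w_0| .
\end{equation}
Paths started in $\mathcal B$ are regular. We distinguish six cases.

\emph{Case 1: $w(t_1)$ is not in the corner.} Either $w(t_1)$ is outside the support of $\psi$, or it is on no wall. In both situations $q_h$ converges to
\[
-\nabla(c\psi)\cdot\sum_ar_a(t_1)\big(\sigma(w\cdot x_a),\,c\sigma'(w\cdot x_a)x_a\big),
\]
evaluated at $\theta(t_1)$. Let $D$ be the integral of this expression over $\{p\ne0\}$ against $\bar\mu_{t_1}$. It is a measurable function of $\bar\mu_{t_1}$, because $r(t_1)$ is.

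In the remaining cases $p(t_1)=0$, so $\psi(w(t_1))=0$.

\emph{Case 2: the path is not regular.} Put $\hat c=|c_0|+\delta|w_0|$. We have $|c(t)|\le C\hat c$ and $|\dot w|\le C\delta\hat c$. Hence $|q_h|\le C\delta\hat c^2$ and $|p(w_0)|\le C\delta\hat c$. Given $(c_0,|w_0|)$, the last event has probability at most $C\delta^2\hat c^2|w_0|^{-2}$, by \eqref{smallball} in Appendix \ref{App:mass}. The total contribution of these paths is, in absolute value, at most
\[
C\delta^3\,\E\big[(|c_0|+|w_0|)^4|w_0|^{-2};\ \text{not regular}\big]=o(\delta^3)\qquad(\delta\to0).
\]
By \eqref{mass}, $vm\ge\delta^3\eps^5/C$. So for small $\delta$ the contribution is at most $0.05\,vm$.

From now on the path is regular. If $\chi$ is positive at the direction of $w(t_1)$, then by \eqref{regular} the direction of $w$ stays in $S'$ or in $-S'$ for all $t\le2\eps$.

\emph{Case 3: $\chi$ vanishes at the direction of $w(t_1)$.} Then $\psi(w(t_1+h))=o(h)$, so $q_h\to0$.

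\emph{Case 4: the direction stays in $-S'$.} Here $\lambda_3=0$ and $\lambda_b=1$ for $b\ge4$. By \eqref{r12} and \eqref{r4}, $\dot z_a=-c\,\delta(1+O(\eps))$ for $a=1,2$. After $t_1$ we therefore have $z_2/z_1=1+O(\eps)$, and so $p_2/p_1=1+O(\eps)$. Thus $q_h=0$.

In the last two cases the direction stays in $S'$, and \eqref{MF} gives
\begin{equation}\label{pdot}
\dot p_a=c\,\big(\kappa_ar_3-|x_a|r_a\lambda_a\big),\qquad a=1,2 .
\end{equation}
Near $t_1$ we have $r_3>0$ and $r_1,r_2<0$.

\emph{Case 5: the direction stays in $S'$ and $c<0$.} For $t\ge t_1$, put $\xi(t)=p(t)-\kappa\int_{t_1}^tcr_3$. Then $\dot\xi_a\le0$, and $\dot\xi_a\ne0$ only when $z_a\ge0$. At such times $\xi_a-\beta\xi_{a'}\ge z_a\ge0$, by \eqref{kappa}. So the positive definite form $\xi_1^2-2\beta\xi_1\xi_2+\xi_2^2$ is nonincreasing, and $\xi\equiv0$. Hence $p$ is parallel to $\kappa$. Since $\kappa_2/\kappa_1>\beta$, we get $q_h=0$.

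\emph{Case 6: the direction stays in $S'$ and $c>0$.} Integrating \eqref{pdot} from $0$ to $t_1$ gives
\[
p_a(0)=\ell c_0\Big(\int_0^{1.2}(1-s)\,\lambda_a(\eps s)\,ds+O(\eps)\Big).
\]
The integral lies in $[-0.02,0.5]$, so the path starts in $\mathcal B'$. By \eqref{pdot} and \eqref{regular},
\[
q_h\ge0,\qquad \limsup_{h\downarrow0}q_h\le v\,c(t_1)^2\le1.01\,v\,c_0^2 .
\]
Every path started in $\mathcal B$ belongs to this case. On $H_1$, such a path satisfies \eqref{cone} with $a=1$, and $\dot p_1\ge c\kappa_1r_3>0$. Just after $t_1$ we then have $z_1>0$, $\lambda_1=1$ and $\psi=p_1$. It follows that $q_h\to v\,c(t_1)^2\ge0.99\,v\,c_0^2$. On $H_2$, such a path satisfies \eqref{cone} with $a=2$, so $q_h=0$.

We add up the cases and use \eqref{mass}. On $H_1$ we obtain $\underline\phi\ge D+(0.99-0.05)\,vm$. On $H_2$ we obtain $\overline\phi\le D+(1.01\cdot0.7+0.05)\,vm$.
\end{proof}

\begin{lemma}\label{L:random}
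The network $(\bar g_t)_{t\le2\eps}$ is not deterministic.
\end{lemma}

\begin{proof}
Suppose that it is. Then $t_1$ and $v$ are deterministic, and so are $\underline\phi\le\overline\phi$ by Lemma \ref{L:determined}. Lemma \ref{L:kink} gives $D\le\underline\phi-0.9\,vm$ on $H_1$. This event has positive probability and is independent of $D$ by \eqref{indep}. Hence the inequality holds almost surely. In the same way, $D\ge\overline\phi-0.8\,vm$ almost surely. These two inequalities are incompatible, since $vm>0$.
\end{proof}

\section{Proof of the Main Results}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T1}]
Tightness is Lemma \ref{L:tight}. Every limit point can be realized as in \eqref{coupling}, and it solves \eqref{MF} by Lemma \ref{L:ident}. Its initial marginal is $\bar\mu_0$, because the initial units are i.i.d.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\eps\le T/2$ and then $\delta$ as required above, and take the labels in \eqref{labels}. These choices do not depend on $\alpha$. A convergent subsequence has a further subsequence, with the same limit law, to which Section \ref{S:nonuniq} applies. Lemma \ref{L:random} gives the first claim.

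Suppose that the expectation in \eqref{tworuns} tends to zero along a subsequence. By tightness we may assume that $Q^N$ converges in distribution along it. Two independent copies of the limit $\bar g$ then agree almost surely on $[0,T]\times\mathbb S^{d-1}$, and so on $[0,T]\times\R^d$ by homogeneity. This makes $\bar g$ deterministic, contrary to the first claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
A limit point is almost surely a solution of \eqref{MF}, and its network is not constant. This gives two solutions with different networks. Since $\bar g$ is random and continuous in time, $\la f,\bar\mu_t\ra$ has positive variance for some $t$ and some bounded continuous $f$. As in \cite[Section I.2]{Szn}, exchangeability gives
\[
\operatorname{Cov}\big(f(\theta^{N,1}(t)),f(\theta^{N,2}(t))\big)=\operatorname{Var}\la f,\mu^N_t\ra+O(1/N).
\]
The right side converges to $\operatorname{Var}\la f,\bar\mu_t\ra$.
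\end{proof}

\section{Conclusion}\label{S:concl}

For ReLU networks trained by SGD on a finite data set, the mean field equation describes all limit points but does not in general determine them. For an open set of inputs, each with an open set of labels, the infinitely wide network remains random. Our construction uses sign changes of the residuals, so it does not apply to the logistic loss. It is open whether the law of large numbers holds for that loss. It is also open whether, for the square loss, the empirical measures always converge in distribution to a single random limit.

\appendix

\section{Proof of (\ref{mass})}\label{App:mass}

The direction $\omega=w_0/|w_0|$ is uniform on the sphere and independent of $(c_0,|w_0|)$. Since $d\ge3$, the vector $p(\omega)$ has a density on $\R^2$ that is continuous near $0$, with value $f_0>0$ there. In particular,
\begin{equation}\label{smallball}
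\Prob(|p(\omega)|\le u)\le Cu^2\qquad\text{for all }u>0 .
\end{equation}
The direction of $\omega^\perp$ has law $\mathsf s$ and is independent of $p(\omega)$. Let $U$ be an open square and let $\tilde S$ be $S$ or $S'$. The boundary of $\tilde S$ is $\mathsf s$-null, so
\[
u^{-2}\,\Prob\big(\omega\in\tilde S,\ p(\omega)\in uU\big)\longrightarrow f_0\,|U|\,\mathsf s(\tilde S)\qquad(u\downarrow0).
\]
Apply this with $u=\ell c_0/|w_0|$, conditionally on $(c_0,|w_0|)$. The bound \eqref{smallball} and the finiteness of $\E[c_0^4|w_0|^{-2}]$ justify dominated convergence. As $\ell\to0$,
\begin{align*}
\ell^{-2}\,\E[c_0^2;\ \theta_0\in\mathcal B]&\to f_0\,(0.45)^2\,\mathsf s(S)\,\E\big[c_0^4|w_0|^{-2};\ c_0,|w_0|\in(1/R,R)\big]>0,\\
\ell^{-2}\,\E[c_0^2;\ \theta_0\in\mathcal B']&\to f_0\,(0.55)^2\,\mathsf s(S')\,\E\big[c_0^4|w_0|^{-2};\ c_0>0\big].
\end{align*}
The ratio of the second limit to the first is at most $(0.55/0.45)^2(1.05)^2<1.65$. This proves \eqref{mass}.

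\section{Proof of Proposition \ref{P:generic}}

If $\vartheta$ is the angle between $x$ and $x'$, the arc-cosine formulas \cite{CS} give
\begin{equation}\label{arccos}
\mathsf k(x,x')=\frac{|x||x'|}{2\pi}\Big[\frac{\E|w_0|^2}{d}\big(\sin\vartheta+(\pi-\vartheta)\cos\vartheta\big)+\E[c_0^2]\,(\pi-\vartheta)\cos\vartheta\Big].
\end{equation}
Let $\mathcal O$ be the set of families of nonzero, pairwise nonparallel inputs. It is open and has full measure. It is connected, because its complement is an algebraic set of codimension at least $2$. By \eqref{arccos}, the Gram determinant of the nine vectors in (iii) is real analytic on $\mathcal O$. We show that it does not vanish identically.

Fix pairwise nonparallel unit vectors $u_1,u_2,u_3$. Consider the five functions $\mathsf k(u_a,u)$ for $a=1,2,3$ and $u_a\cdot u$ for $a=1,2$, defined for $u$ on the sphere. They are linearly independent, because $\mathsf k(u_a,\cdot)$ is not differentiable at $u_a$ while the other four are smooth there. We can therefore choose $u_4,\dots,u_8$ at which their values form an invertible $5\times5$ matrix. After a small perturbation, we can complete these to unit vectors $(u_b)_{b\le n}\in\mathcal O$ with $\mathsf k(u_3,u_b)\ne0$ for all $b$.

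Let $\hat K$ and $\hat G$ be the matrices of this family. Looking at the coordinates $4,\dots,8$ shows that the eight vectors
\[
e_1,\ e_2,\ e_3,\ \hat Ke_1,\ \hat Ke_2,\ \hat Ke_3,\ \hat Ge_1,\ \hat Ge_2
\]
are linearly independent. The matrix $\hat K$ is positive definite. Indeed, $\xi^\top\hat K\xi=0$ forces $\sum_b\xi_b\sigma(w\cdot u_b)\equiv0$, and then $\xi=0$ because the kinks lie on distinct hyperplanes.

Now put $x_b=l_bu_b$ with $l_b>0$, and $\Lambda=\operatorname{diag}(l_b)$. Then $K=\Lambda\hat K\Lambda$ and $G=\Lambda\hat G\Lambda$. The matrix $\Lambda^{-1}$ maps the vectors in (iii) to positive multiples of the eight vectors above and of
\[
\hat K\Lambda^2\hat Ke_3=\sum_bl_b^2\,\hat K_{b3}\,\hat Ke_b .
\]
As the $l_b$ vary, this last vector ranges over a nonempty open subset of $\R^n$. Since $n\ge9$, it can be placed outside the span of the other eight. So (iii) holds on an open subset of $\mathcal O$ of full measure.

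(a) Condition (ii) is open, since $w^*$ can be projected onto the perturbed corner. To see that it can be met, work in $\R^3$. Take $x_1,x_2=(1,\pm\sqrt3,0)$, $x_3=(-1,0,1)$ and $w^*=(0,0,1)$, and take the other inputs in general position with negative third coordinate.

(b) If $d\ge n$, almost every family is linearly independent, and then $w^*$ exists. For Gaussian inputs, the cosine of the angle between $x_1$ and $x_2$ is symmetric with second moment $1/d\le1/9$. By Chebyshev's inequality, it lies in $[-1/2,0)$ with probability at least $1/2-2/9>1/4$. Given this, $x_3$ has negative inner product with both vectors with probability $(\pi-\vartheta)/(2\pi)\ge1/6$. Applying this to $\lfloor n/3\rfloor$ disjoint triples gives the bound.

(c) The proof of (a) applies to inputs in $\R^{d-1}\times\{0\}$, since $d-1\ge3$. By openness, we may give all these inputs the same small positive last coordinate. Conditions (ii) and (iii) are invariant under a common rescaling of the inputs, so this coordinate can be made equal to $1$. \qed

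\end{document}
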